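\documentclass[12pt,a4paper,twoside]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{coro}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[prop]{Remark}
\newtheorem{exam}[prop]{Example}

\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Pri}{Pr}
\DeclareMathOperator{\Bip}{Bp}
\newcommand*{\defeq}{\coloneqq}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\bc}{\mathbf c}
\newcommand{\bd}{\mathbf d}

\begin{document}
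\title[Stringy Libgober-Wood identities and reflexive polytopes]
{Stringy Libgober-Wood identities and linear relations for reflexive polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Delta$ be a reflexive polytope of dimension $d\geq 3$, and let $s_k$ be the sum of the products $v(\theta)v(\theta^*)$ of normalized volumes over its $k$-dimensional faces $\theta$. Batyrev and Schaller found an identity connecting $s_{d-2}$ with the Ehrhart polynomial of $\Delta$ and the number $12$. We prove such an identity for every $s_k$ with $1\leq k\leq d-2$ by extending the stringy Libgober-Wood identity to all stringy Chern classes. We then show that this list is complete. Together with the relations of Euler and Ehrhart-Macdonald, the $d-2$ identities generate all linear relations among the flag numbers of reflexive polytopes weighted by Ehrhart coefficients of faces and of dual faces.
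\end{abstract}

\maketitle
\thispagestyle{empty}

\section*{Introduction}

Reflexive polytopes were introduced by Batyrev \cite{Bat94} in order to construct mirror pairs of Calabi-Yau hypersurfaces. In small dimensions they obey two well-known identities. The normalized areas of a reflexive polygon and of its dual add up to $12$ (see \cite{PRV00}). For a reflexive $3$-polytope, the products of the lengths of dual edges add up to $24$.

Both facts are instances of the formula of Libgober and Wood \cite{LW90}, which computes the Chern number $c_1c_{d-1}$ from Hodge numbers and which was extended to log-terminal varieties by Batyrev \cite{Bat00}. Godinho, von Heymann, and Sabatini \cite{GvHS17} obtained a generalization of the two identities to smooth reflexive polytopes of any dimension. Batyrev and Schaller \cite{BS17} computed the stringy Chern classes of toric varieties and deduced an identity for all reflexive polytopes. A stacky version for simplicial lattice polytopes is due to Douai \cite{Dou16}, and a combinatorial proof for polygons was given in \cite{BHSW23}.

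All these results concern the single number $c_1c_{d-1}$, and hence the faces of codimension $2$. In this paper, we answer two questions left open by them. Is there an identity for the faces of every other dimension? And what is the full list of identities of this kind?

\medskip

Let $N\cong\Z^d$ and $M$ be dual lattices. A lattice polytope $\Delta\subseteq N_\R$ with the origin in its interior is {\em reflexive} if
$\Delta^*\defeq\{y\in M_\R \mid \langle y,x\rangle\geq-1\ \forall x\in\Delta\}$
is a lattice polytope as well. We call a face $\theta\preceq\Delta$ {\em proper} if $\theta\neq\emptyset,\Delta$. Its dual face $\theta^*\preceq\Delta^*$ has dimension $d-1-\dim(\theta)$. We write
\[ L_\theta(a)=\sum_i e_i(\theta)a^i \]
for the Ehrhart polynomial of a lattice polytope $\theta$. The normalized volume of a $k$-dimensional $\theta$ is $v(\theta)=k!\,e_k(\theta)$. We put
\[ s_k(\Delta)\defeq\sum_{\substack{\theta\preceq\Delta\\ \dim(\theta)=k}}v(\theta)\cdot v(\theta^*)\qquad(0\leq k\leq d-1). \]
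If $\sum_\alpha\psi_\alpha(\Delta)z^\alpha=(1-z)^{d+1}\sum_{a\geq0}L_\Delta(a)z^a$, then the identity of Batyrev and Schaller \cite[Theorem 5.2]{BS17} reads
\begin{equation}\label{BS}
\sum_{\alpha=0}^d\psi_\alpha(\Delta)\Big(\alpha-\frac d2\Big)^2=\frac d{12}v(\Delta)+\frac16 s_{d-2}(\Delta).
\end{equation}
They point out that it is not invariant under polar duality once $d\geq4$.

\medskip

We now describe the contents of the paper.

In Section \ref{section1}, we twist the stringy $E$-function of a log-terminal variety $X$ by a Cartier divisor $A$. This gives a Libgober-Wood identity for each of the intersection numbers $c_1(X).[A]^k.c^{str}_{d-k-1}(X)$. The case $k=0$ is the identity in \cite{Bat00}. For smooth $X$ and $A=-K_X$, the twisted function is the twisted $\chi_y$-genus of H\"ohn \cite{Hoe91} and Totaro \cite{Tot00}. In general it is a pairing with the stringy Hirzebruch class \cite{BL03,BSY10}, whose leading term is known to be the total stringy Chern class \cite{BSY10}. We need the next term. Expansions of this type for motivic Hirzebruch classes are considered in \cite{BSY15}.

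In Section \ref{section2}, we express the twisted function of a $\Q$-Gorenstein toric variety as a sum over lattice points. Related counts, with weights depending only on faces, appear in \cite{MS15,BGM18}.

In Section \ref{section3}, we obtain for every reflexive polytope and {\em every} $1\leq k\leq d-2$ the identity
\begin{equation}\label{twelve}
\frac{s_k(\Delta)}{(k-1)!\,(d-k-2)!}=12\!\!\sum_{\substack{\theta\preceq\Delta\\ |\dim(\theta)-k|\leq1}}\!\!(-1)^{\dim(\theta)-k+1}e_{k-1}(\theta)\cdot e_{d-k-2}(\theta^*).
\end{equation}
The case $k=d-2$ is equivalent to \eqref{BS}. Polar duality exchanges $k$ and $d-1-k$, so the system as a whole is mirror symmetric. We also give a version for Gorenstein polytopes.

In Section \ref{section4}, we state our main theorem. For a nonempty set $S\subseteq\{0,\ldots,d-1\}$, consider the polynomial
\begin{equation}\label{flag}
f_S(\Delta;a,b)\defeq\sum_{\theta_1\prec\cdots\prec\theta_l}L_{\theta_1}(a)\cdot L_{\theta_l^*}(b),
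\end{equation}
where the sum runs over all flags of faces of $\Delta$ with set of dimensions $S$. The flag numbers of $\Delta$, the numbers $s_k(\Delta)$, and the Ehrhart coefficients of $\Delta$ and $\Delta^*$ are all affine-linear functions of the coefficients of the $f_S$. Theorem \ref{main} says that, for every $d\geq3$,
\begin{quote}
{\em each affine-linear relation among the coefficients of the polynomials $f_S$ that holds for all $d$-dimensional reflexive polytopes is a linear combination of Euler relations, Ehrhart-Macdonald reciprocity relations, and the $d-2$ identities \eqref{twelve}. None of these $d-2$ identities can be omitted.}
\end{quote}
This is an analogue for reflexive polytopes of the theorem of Bayer and Billera \cite{BaBi85} on flag numbers of convex polytopes. It implies, for instance, that no nontrivial linear combination of $s_0,\ldots,s_{d-1}$ is constant if $d\geq4$.

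In Section \ref{section5}, we prove Theorem \ref{main}. One part of the proof uses products of projective spaces. It is essentially the computation of the image of the twisted $\chi_y$-genus in \cite{Hoe91,Tot00}. The other part uses reflexive pyramids, bipyramids, prisms, and products. The idea of spanning a space of flag vectors by such operations comes from \cite{BaBi85,BER97}.

\section{Libgober-Wood identities for all stringy Chern classes}\label{section1}

Let $X$ be a normal complex projective $\Q$-Gorenstein variety of dimension $d$ with log-terminal singularities. Choose a projective desingularization $\rho:Y\to X$ such that
\[ K_Y=\rho^*K_X+\sum_{j\in I}(\nu_j-1)D_j,\qquad \nu_j\in\Q_{>0}, \]
where $\sum_j D_j$ has simple normal crossings. For $J\subseteq I$, put $D_J\defeq\bigcap_{j\in J}D_j$, with $D_\emptyset=Y$. The push-forward of the total Chern class of $D_J$ to $Y$ is $c(Y)\prod_{j\in J}D_j/(1+D_j)$. Hence the formula \cite[Proposition 1.1]{BS17} for the total stringy Chern class of \cite{Alu05,dFLNU07} takes the form
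\begin{equation}\label{cstr}
c^{str}(X)=\rho_*\gamma,\qquad \gamma\defeq c(Y)\prod_{j\in I}\frac{1+D_j/\nu_j}{1+D_j}.
\end{equation}
This class is independent of $\rho$. We write $c_1(X)\defeq[-K_X]$.

For a Cartier divisor $A$ on $X$, we set
\[ \chi_{str}(X,A;u)\defeq\sum_{J\subseteq I}\sum_{p\geq0}(-u)^p\chi\big(D_J,\Omega^p_{D_J}(\rho^*A)\big)\prod_{j\in J}\Big(\frac{u-1}{u^{\nu_j}-1}-1\Big). \]
For $A=0$, this is the specialization $E_{str}(X;u,1)$ of the stringy $E$-function. It is convenient to work with
\[ Z_{X,A}(t,b)\defeq(1-e^{-t})^{-d}\chi_{str}(X,bA;e^{-t}), \]
which we expand as a Laurent series in $t$ with coefficients in $\Q[b]$. The {\em order} of a monomial $t^ib^j$ is defined to be $i-j$. Finally, we put
\[ Q(x,t)\defeq\frac x2\Big(\coth\frac x2+\coth\frac t2\Big)=\frac{x}{1-e^{-x}}+\frac{x}{e^t-1}=\frac{x(1-e^{-t-x})}{(1-e^{-x})(1-e^{-t})}. \]

\begin{lem}\label{HRR}
If $x_1,\ldots,x_d$ are the Chern roots of $Y$, then
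\[ Z_{X,A}(t,b)=\int_Ye^{b\rho^*A}\prod_{i=1}^dQ(x_i,t)\prod_{j\in I}\frac{Q(D_j,\nu_jt)}{Q(D_j,t)}. \]
\end{lem}

\begin{proof}
Let $u=e^{-t}$. By the Hirzebruch-Riemann-Roch theorem and the normal bundle sequence, $\sum_p(-u)^p\chi(D_J,\Omega^p_{D_J}(b\rho^*A))$ equals
\[ (1-u)^{d-|J|}\int_Ye^{b\rho^*A}\prod_{i=1}^dQ(x_i,t)\prod_{j\in J}\frac{D_j}{Q(D_j,t)}. \]
After division by $(1-u)^d$, the summation over $J$ produces for each $j\in I$ the factor
\[ 1+\frac{D_j}{Q(D_j,t)}\Big(\frac1{1-u^{\nu_j}}-\frac1{1-u}\Big)=\frac{Q(D_j,\nu_jt)}{Q(D_j,t)}. \qedhere \]
\end{proof}

\begin{theo}\label{twistedLW}
For every Cartier divisor $A$ on $X$, one has
\begin{align*}
Z_{X,A}(t,b)={}&\sum_{k=0}^d\frac{t^{k-d}b^k}{k!}\,[A]^k.c^{str}_{d-k}(X)\\
&+\frac1{12}\sum_{k=0}^{d-1}\frac{t^{k-d+2}b^k}{k!}\,c_1(X).[A]^k.c^{str}_{d-k-1}(X)+\cdots,
\end{align*}
where the omitted monomials have orders $4-d,\,6-d,\,8-d,\ldots$
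\end{theo}

\begin{proof}
With $g(z)\defeq\sinh(z/2)/(z/2)=1+z^2/24+\cdots$, we have
\[ Q(x,t)=\Big(1+\frac xt\Big)\frac{g(x+t)}{g(x)g(t)}=\Big(1+\frac xt\Big)\Big(1+\frac{xt}{12}+\cdots\Big), \]
where the dots stand for terms of even degree $\geq4$ in $x$ and $t$. We insert this into Lemma \ref{HRR}. The first factors multiply to $\sum_kt^{-k}\gamma_k$, where $\gamma_k$ is the part of codimension $k$ of the class $\gamma$ in \eqref{cstr}. The second factors multiply to
\[ 1+\frac t{12}\Big(c_1(Y)+\sum_{j\in I}(\nu_j-1)D_j\Big)+\cdots=1+\frac t{12}\rho^*c_1(X)+\cdots. \]
Assign the order $k$ to classes of codimension $k$. Then the omitted terms in the last expression have even order $\geq4$, and $e^{b\rho^*A}\sum_kt^{-k}\gamma_k$ has order $0$. Integration over $Y$ lowers the order by $d$. The statement follows from \eqref{cstr} and the projection formula.
\end{proof}

\begin{rem}\label{b0}
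Setting $b=0$ and multiplying by $(2\sinh(t/2))^d$, we get
\[ e^{dt/2}E_{str}(X;e^{-t},1)=c_d^{str}(X)+\frac{t^2}2\Big(\frac d{12}c_d^{str}(X)+\frac16c_1(X).c^{str}_{d-1}(X)\Big)+O(t^4). \]
Thus the coefficient of $t^{2-d}b^0$ in Theorem \ref{twistedLW} gives the stringy Libgober-Wood identity \cite[Theorem 3.8]{Bat00}.
\end{rem}

\section{Twisted identities on toric varieties}\label{section2}

Now let $X$ be a projective $\Q$-Gorenstein toric variety with fan $\Sigma$ in $N_\R$. As in \cite{BS17}, we denote by $\kappa$ the $\Sigma$-piecewise linear function that equals $-1$ on the primitive generators of the rays. Let $A$ be a nef torus-invariant Cartier divisor with lattice polytope $\Delta_A\subseteq M_\R$. For $n\in N$, let $\Delta_A^n$ be the face of $\Delta_A$ on which $\langle\cdot,n\rangle$ is minimal. If $n$ lies in the relative interior $\sigma^\circ$ of a cone $\sigma\in\Sigma$, we also denote this face by $\Delta_A^\sigma$. We take $\rho$ to be given by a smooth projective refinement $\Sigma'$ of $\Sigma$.

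\begin{prop}\label{toric}
For $t>0$, one has
\[ Z_{X,A}(t,b)=\sum_{n\in N}e^{t\kappa(n)}L_{\Delta_A^n}(b). \]
\end{prop}

\begin{proof}
Divisors with $\nu_j=1$ do not affect any of the formulas above. So we may let $D_j$ $(j\in I)$ run through all torus-invariant prime divisors of $Y$. If $u_j$ is the corresponding primitive generator, then $\nu_j=-\kappa(u_j)$. Since $c(Y)=\prod_j(1+D_j)$ and $Q(0,t)=1$, we have $\prod_iQ(x_i,t)=\prod_jQ(D_j,t)$. Lemma \ref{HRR} becomes
\begin{align*}
Z_{X,A}(t,b)&=\int_Ye^{b\rho^*A}\prod_{j\in I}\Big(\frac{D_j}{1-e^{-D_j}}+\frac{D_j}{e^{\nu_jt}-1}\Big)\\
&=\sum_{\sigma\in\Sigma'}\chi\big(Y_\sigma,\mathcal O(b\rho^*A)\big)\prod_{u_j\in\sigma}\frac1{e^{\nu_jt}-1}.
\end{align*}
Here we expanded the product and applied Hirzebruch-Riemann-Roch to the orbit closures $Y_\sigma$. The last product equals $\sum_{n\in\sigma^\circ\cap N}e^{t\kappa(n)}$. For $n\in\sigma^\circ$, the restriction of $\rho^*A$ to $Y_\sigma$ is nef and its polytope is a translate of $\Delta_A^n$. By Demazure vanishing \cite[Theorem 9.2.3]{CLS11}, the Euler characteristic is $L_{\Delta_A^n}(b)$.
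\end{proof}

Batyrev and Schaller have shown \cite[Theorem 3.5]{BS17} that
\begin{equation}\label{BSvol}
[A]^k.c^{str}_{d-k}(X)=\sum_{\sigma\in\Sigma(d-k)}v(\sigma)\cdot k!\,e_k(\Delta_A^\sigma),
\end{equation}
where $v(\sigma)$ is the normalized volume of $\{x\in\sigma\mid\kappa(x)\geq-1\}$. If $-K_X$ is nef, then $c_1(X).[A]^k.c^{str}_{d-k-1}(X)$ is given by a similar formula with mixed volumes \cite[Theorem 3.8]{BS17}. Together with Proposition \ref{toric}, this turns Theorem \ref{twistedLW} into a combinatorial statement. Its part of degree $0$ in $b$ is \cite[Theorem 4.3]{BS17}.

\section{Identities for reflexive and Gorenstein polytopes}\label{section3}

Let $\Delta\subseteq N_\R$ be a $d$-dimensional reflexive polytope. For positive integers $a$ and $b$, we count the pairs of lattice points on which the pairing is as small as possible:
\[ H_\Delta(a,b)\defeq\big|\{(x,y)\in(a\Delta\cap N)\times(b\Delta^*\cap M)\mid\langle y,x\rangle=-ab\}\big|. \]
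Sums over these pairs also occur in the formula of Batyrev and Borisov for stringy Hodge numbers \cite{BB96}. In such a pair, $x$ lies in the relative interior of $a\theta$ for a unique proper face $\theta$, and $y$ is any lattice point of $b\theta^*$. By Ehrhart-Macdonald reciprocity, $H_\Delta$ is the polynomial
\begin{equation}\label{Hfaces}
H_\Delta(a,b)=\sum_{\theta\text{ proper}}(-1)^{\dim(\theta)}L_\theta(-a)L_{\theta^*}(b)\eqqcolon\sum_{i,j}h_{ij}a^ib^j.
\end{equation}
Clearly $H_\Delta(a,b)=H_{\Delta^*}(b,a)$. Moreover, $H_\Delta(a,0)$ counts the lattice points on the boundary of $a\Delta$. Since $\Delta$ and $\Delta^*$ are reflexive, it follows that
\begin{equation}\label{boundary}
L_\Delta(a)=1+\sum_{l=1}^aH_\Delta(l,0),\qquad L_{\Delta^*}(b)=1+\sum_{l=1}^bH_\Delta(0,l).
\end{equation}

\begin{theo}\label{identities}
The coefficient $h_{ij}$ vanishes unless $d-1-i-j$ is even and nonnegative. One has
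\[ h_{ij}=\frac{s_i(\Delta)}{i!\,j!}\quad\text{if } i+j=d-1,\qquad h_{ij}=\frac1{12}\cdot\frac{s_{i+1}(\Delta)}{i!\,j!}\quad\text{if } i+j=d-3. \]
In particular, Equation \eqref{twelve} holds for all $1\leq k\leq d-2$.
\end{theo}

\begin{proof}
Let $X$ be the Gorenstein toric Fano variety of the fan over the faces of $\Delta$, and write $Z_\Delta\defeq Z_{X,-K_X}$. Then $\Delta_{-K_X}=\Delta^*$, and $\kappa$ is integral on $N$. Proposition \ref{toric} gives
\begin{equation}\label{ZH}
Z_\Delta(t,b)=L_{\Delta^*}(b)+\sum_{a\geq1}H_\Delta(a,b)e^{-at}.
\end{equation}
The polar part of $\sum_{a\geq1}a^ie^{-at}$ at $t=0$ is $i!\,t^{-i-1}$. Therefore $i!\,h_{ij}$ is the coefficient in $Z_\Delta$ of the monomial $t^{-i-1}b^j$, which has order $-i-j-1$.

If $\sigma$ is the cone over a proper face $\theta$, then $v(\sigma)=v(\theta)$ and $\Delta_{-K_X}^\sigma=\theta^*$. So \eqref{BSvol} yields
\[ c_1(X)^k.c^{str}_{d-k}(X)=s_{d-k-1}(\Delta)\qquad(0\leq k\leq d-1). \]
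The assertions about $h_{ij}$ now follow from Theorem \ref{twistedLW}. To get \eqref{twelve}, take $(i,j)=(k-1,d-k-2)$ and compute $h_{ij}$ from \eqref{Hfaces}. Only faces with $\dim(\theta)\geq i$ and $\dim(\theta^*)\geq j$ contribute.
\end{proof}

By Remark \ref{b0}, the identities for $k=d-2$ and $k=1$ are equivalent to \eqref{BS} for $\Delta$ and for $\Delta^*$. For odd $d$, the identity with $k=(d-1)/2$ is self-dual. If $d=3$, it says that $s_1(\Delta)$ is $12$ times the Euler characteristic of the $2$-sphere. If $d=5$, it can be written as follows.

\begin{coro}
For a $5$-dimensional reflexive polytope $\Delta$, one has
\[ 12\big(H_\Delta(1,1)-|\partial\Delta\cap N|-|\partial\Delta^*\cap M|+2\big)=2s_1(\Delta)+4s_2(\Delta)+2s_3(\Delta). \]
\end{coro}

\begin{proof}
The bracket equals $H_\Delta(1,1)-H_\Delta(1,0)-H_\Delta(0,1)+H_\Delta(0,0)$. This is $h_{13}+h_{22}+h_{31}+h_{11}=s_1/6+s_2/4+s_3/6+s_2/12$.
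\end{proof}

\begin{exam}
For the simplex defining $\PP^5$, one has $(s_1,s_2,s_3)=(3240,720,90)$. Equation \eqref{twelve} for $k=2$ reads $720=12\,(165-270+165)$. The corollary reads $12\,(1260-6-461+2)=9540$.
\end{exam}

A lattice polytope $\Delta$ is {\em Gorenstein of index} $r$ if a lattice translate $\Delta'$ of $r\Delta$ is reflexive. It has a dual Gorenstein polytope, whose proper faces $\theta^*$ are isomorphic as lattice polytopes to the corresponding faces of $(\Delta')^*$ \cite[Proposition 1.16]{BN08}.

\begin{coro}
For a $d$-dimensional Gorenstein polytope of index $r$ and $1\leq k\leq d-2$, Equation \eqref{twelve} holds with $12$ replaced by $12/r$.
\end{coro}

\begin{proof}
Apply \eqref{twelve} to $\Delta'$ and use $e_i(r\theta)=r^ie_i(\theta)$.
\end{proof}

\section{Linear relations for reflexive polytopes}\label{section4}

Consider families $f=(f_S)$ of polynomials $f_S\in\Q[a,b]$, indexed by the nonempty subsets $S\subseteq\{0,\ldots,d-1\}$, with
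\[ \deg_af_S\leq\min S,\qquad\deg_bf_S\leq d-1-\max S. \]
Let $\cD_d$ be the vector space of those families that satisfy, for all $S$,
\begin{align}
\sum_{k=p}^q(-1)^kf_{S\cup\{k\}}(a,b)&=0\qquad\text{($p<q$ consecutive in $S$)},\label{DS1}\\
\sum_{k=0}^{\min S}(-1)^kf_{S\cup\{k\}}(-a,b)&=f_S(a,b),\label{DS2}\\
\sum_{k=\max S}^{d-1}(-1)^{d-1-k}f_{S\cup\{k\}}(a,-b)&=f_S(a,b).\label{DS3}
\end{align}
The family $f(\Delta)$ defined by \eqref{flag} lies in $\cD_d$. Indeed, \eqref{DS1} is the Euler relation for intervals of the face lattice. Equation \eqref{DS2} comes from Ehrhart-Macdonald reciprocity in the form $L_\theta(a)=\sum_{\emptyset\neq\eta\preceq\theta}(-1)^{\dim(\eta)}L_\eta(-a)$, and \eqref{DS3} is the same relation for dual faces.

For $f\in\cD_d$, we put
\[ H_f(a,b)\defeq\sum_{k=0}^{d-1}(-1)^kf_{\{k\}}(-a,b)\eqqcolon\sum_{i,j}h_{ij}(f)a^ib^j, \]
so that $H_{f(\Delta)}=H_\Delta$. By the Euler relation for $\partial\Delta$ and by Theorem \ref{identities}, the family $f=f(\Delta)$ also satisfies
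\begin{align}
h_{00}(f)&=1-(-1)^d,\label{Euler}\\
12\,h_{ij}(f)&=(i+1)(j+1)\,h_{i+1,j+1}(f)\qquad(i+j=d-3).\label{LW}
\end{align}
The $d-2$ equations \eqref{LW} are the identities \eqref{twelve}.

\begin{theo}\label{main}
Let $d\geq3$. The affine span of the families $f(\Delta)$, where $\Delta$ runs through all $d$-dimensional reflexive polytopes, is the set of all $f\in\cD_d$ satisfying \eqref{Euler} and \eqref{LW}. It has codimension $d-2$ in the affine subspace of $\cD_d$ defined by \eqref{Euler}.
\end{theo}

\begin{rem}
By a theorem of Betke and Kneser \cite{BeKn85}, the $e_i$ span the real valuations on lattice polytopes that are invariant under affine lattice automorphisms. So nothing is gained by using other valuations of this kind in \eqref{flag}. By \eqref{boundary}, nothing is gained by admitting improper faces. The formula in \cite{BB96} shows that the stringy Hodge numbers of the associated Calabi-Yau hypersurface are affine-linear functions of $f(\Delta)$. Thus Theorem \ref{main} also accounts for all universal linear relations among these numbers, such as the Libgober-Wood identity of the hypersurface.
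\end{rem}

We prepare the proof by describing $\cD_d$. Let $W_m\subseteq\cD_{m+1}$ be the subspace of families with constant entries. For $w\in W_m$ and $i+j+m=d-1$, denote by $a^ib^jw$ the family with entry $a^ib^jw_T$ at the shifted set $T+i$ for $\emptyset\neq T\subseteq\{0,\ldots,m\}$, and with all other entries zero. Comparing coefficients of $a^ib^j$ in \eqref{DS1}--\eqref{DS3}, we find
\begin{equation}\label{decomp}
\cD_d=\bigoplus_{i+j+m=d-1}a^ib^jW_m,\qquad H_{a^ib^jw}=\chi(w)\,a^ib^j,
\end{equation}
where $\chi(w)\defeq\sum_k(-1)^kw_{\{k\}}$. The sum $\sum_{k\leq l}(-1)^{k+m-l}w_{\{k,l\}}$ equals $(-1)^m\chi(w)$ by \eqref{DS2}, and it equals $\chi(w)$ by \eqref{DS3}. Hence $\chi$ vanishes on $W_m$ for odd $m$. For even $m$, it has the value $2$ on the flag vector of any $(m+1)$-polytope. We write $W_m^0\subseteq W_m$ for the kernel of $\chi$.

Let $\cB_n$ be the linear span of the ordinary flag vectors $(w_S)_{S\subseteq\{0,\ldots,n-1\}}$ of all $n$-dimensional convex polytopes, including the entry $w_\emptyset=1$. For noncommuting variables $\ba,\bb$, let $\Psi(w)\defeq\sum_Sw_S\,y_0\cdots y_{n-1}$, where $y_k=\bb$ for $k\in S$ and $y_k=\ba-\bb$ otherwise. Put $\bc\defeq\ba+\bb$ and $\bd\defeq\ba\bb+\bb\ba$. We use the following known facts about the $\bc\bd$-index $\Psi$.

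\begin{theo}[\cite{BaBi85,BK91,ER98}]\label{cd}\leavevmode
\begin{enumerate}
\item The space $\cB_n$ consists of the vectors whose entries with $S\neq\emptyset$ form an element of $W_{n-1}$ and which satisfy $\chi(w)=(1-(-1)^n)w_\emptyset$.
\item The map $\Psi$ is an isomorphism from $\cB_n$ onto the space of noncommutative polynomials in $\bc,\bd$ that are homogeneous of degree $n$, where $\deg\bc=1$ and $\deg\bd=2$. The coefficient of $\bc^n$ in $\Psi(w)$ is $w_\emptyset$.
\item Let $\delta$ be the derivation with $\delta\bc=2\bd$ and $\delta\bd=\bc\bd+\bd\bc$. If a polytope has $\bc\bd$-index $w$, then its prism, bipyramid, and pyramid have the $\bc\bd$-indices $w\bc+\delta w$, $\bc w+\delta w$, and $\frac12(\bc w+w\bc+\delta w)$.
\end{enumerate}
\end{theo}

Extending $w\in W_m^0$ by $w_\emptyset=0$, we identify $W_m^0$ with the span of the words of degree $m+1$ that contain the letter $\bd$.

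For $f\in\cD_d$ and a new variable $\mu$, define
\[ \zeta_f(a,b,\mu)\defeq\sum_S\binom{\mu-1}{|S|-1}f_S(a,b). \]
If $\mu$ is a positive integer, then $\zeta_{f(\Delta)}$ is the sum of $L_{\theta_1}(a)L_{\theta_\mu^*}(b)$ over all multichains $\theta_1\preceq\cdots\preceq\theta_\mu$ of proper faces. Note that $\zeta_{a^ib^jw}=a^ib^j\zeta_w$.

\begin{lem}\label{zeta}\leavevmode
\begin{enumerate}
\item One has $\zeta_f(a,b,0)=H_f(a,b)$ for all $f\in\cD_d$.
\item The image of $W_m^0$ under $\zeta$ is spanned by the powers $\mu^k$ with $1\leq k\leq m$ and $k\equiv m\bmod 2$. The kernel of $\zeta$ on $W_m^0$ consists of the polynomials that vanish when $\bc$ and $\bd$ are made to commute.
\end{enumerate}
\end{lem}

\begin{proof}
Since $\chi=0$ for odd $m$, Theorem \ref{cd}(1) shows that $W_m$ is spanned by flag vectors $w$ of $(m+1)$-polytopes. For such a vector, $\zeta_w(0)=\sum_{S\neq\emptyset}(-1)^{|S|-1}w_S$ is the Euler characteristic of the barycentric subdivision of the boundary. So it equals $\chi(w)$, and (1) follows from \eqref{decomp}.

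Let $z$ be the zeta polynomial of the face lattice of the polytope. Removing the multichains that contain an improper face gives $\zeta_w(\mu)=z(\mu+1)-2z(\mu)+z(\mu-1)$. The face lattice is Eulerian of rank $m+2$, so $z(-\mu)=(-1)^mz(\mu)$ \cite[Section 3.16]{Sta12}. Hence $\zeta_w(-\mu)=(-1)^m\zeta_w(\mu)$ for all $w\in W_m$. Since $\deg\zeta_w\leq m$, part (1) shows that the image of $W_m^0$ lies in the stated span.

For $w\in W_m^0$, the polynomial $\zeta_w$ vanishes if and only if $\sum_{|S|=k}w_S=0$ for all $k$. This means that $\Psi(w)$ vanishes for commuting $\ba,\bb$. As $\ba+\bb$ and $2\ba\bb$ are algebraically independent, the kernel is as claimed. The dimension of the image is therefore the number $\lfloor(m+1)/2\rfloor$ of monomials $\bc^i\bd^j$ of degree $m+1$ with $j\geq1$. This is also the number of the listed powers of $\mu$.
\end{proof}

The following consequence of Theorem \ref{main} shows that the constants $12$ and $24$ have no literal analogue in higher dimension, and that \eqref{BS} has none for the higher moments
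\[ V_{2l}(\Delta)\defeq\sum_\alpha\psi_\alpha(\Delta)\Big(\alpha-\frac d2\Big)^{2l}\qquad(4\leq2l\leq d-2). \]

\begin{coro}
Let $d\geq4$. The numbers $s_0(\Delta),\ldots,s_{d-1}(\Delta)$ and the moments $V_{2l}(\Delta)$, $V_{2l}(\Delta^*)$ with $4\leq2l\leq d-2$ satisfy no nontrivial affine-linear relation valid for all $d$-dimensional reflexive polytopes.
\end{coro}

\begin{proof}
As $d\geq4$, the coefficient $h_{00}$ does not occur in \eqref{LW}. By Theorem \ref{main} and \eqref{decomp}, the $h_{ij}$ with $d-1-i-j\in\{0,4,6,8,\ldots\}$ and $(i,j)\neq(0,0)$ satisfy no affine-linear relation. Those with $i+j=d-1$ are nonzero multiples of the $s_i$. By \eqref{boundary} and \eqref{ZH}, we have
\[ \sum_\alpha\psi_\alpha(\Delta)e^{-(\alpha-d/2)t}=\big(2\sinh(t/2)\big)^dZ_\Delta(t,0). \]
So $V_{2l}(\Delta)$ is a nonzero multiple of $h_{d-1-2l,0}$ plus a linear combination of the $h_{i0}$ with $i>d-1-2l$, among which $h_{d-3,0}$ is a multiple of $s_{d-2}$. The same holds for $\Delta^*$ with the two indices exchanged. Thus the listed numbers arise from independent coordinates by an invertible triangular substitution.
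\end{proof}

\section{Completeness of the relations}\label{section5}

By a {\em virtual polytope} $\Gamma$ of dimension $d$ we mean a formal rational linear combination of $d$-dimensional reflexive polytopes whose coefficients add up to zero. We extend all invariants and constructions linearly to virtual polytopes, and we write $\zeta_\Gamma\defeq\zeta_{f(\Gamma)}$. Consider the following subspaces of $\cD_d$:
\begin{align*}
\cS_d&\defeq\{f(\Gamma)\mid\Gamma\text{ virtual of dimension }d\},\\
\cR_d&\defeq\{f\mid h_{00}(f)=0\text{ and \eqref{LW} holds}\},\\
\cK_d&\defeq\{f\mid H_f=0\}=\bigoplus_{i+j+m=d-1}a^ib^jW_m^0.
\end{align*}
We know that $\cS_d\subseteq\cR_d$, and we have to prove equality for $d\geq3$. We treat the image and the kernel of $H$ separately.

\begin{prop}\label{image}
For $d\geq3$, the spaces $\cS_d$ and $\cR_d$ have the same image under $H$.
\end{prop}

\begin{proof}
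Put
\[ n_d\defeq\sum_{0\leq k\leq d/2,\ k\neq1}\max(d-2k,1). \]
For $f\in\cR_d$, the homogeneous components of $H_f$ have degrees $d-1-2k$, and the one with $k=1$ is determined by the one with $k=0$. This leaves $n_d-1$ coefficients if $d$ is even. If $d$ is odd, it leaves $n_d$ coefficients, one of which vanishes because $h_{00}(f)=0$. Hence $\dim H(\cR_d)\leq n_d-1$.

By \eqref{boundary} and \eqref{ZH}, the function $Z_\Delta$ depends affine-linearly on $H_\Delta$. So it suffices to show that the $Z_\Delta$ span a space of dimension at least $n_d$. We use only the polytopes for which $X$ is a product of projective spaces. For smooth $X$, Lemma \ref{HRR} gives $Z_{X,-K_X}=\int_X\prod_ie^{bx_i}Q(x_i,t)$, which is multiplicative in $X$.

Let $\xi\defeq\frac12\coth(t/2)$, so that $Q(x,t)=1+\xi x+x^2/12-x^4/720+\cdots$. Write $\log(e^{bx}Q(x,t))=\sum_{n\geq1}\lambda_nx^n$, and put $p\defeq\xi^2-\frac16$ and $q\defeq\xi^3-\frac14\xi$. Direct expansion gives
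\begin{gather*}
\lambda_1=b+\xi,\qquad\lambda_2=-\frac p2,\qquad\lambda_3=\frac q3,\qquad\lambda_4=-\frac{p^2}4+\frac1{480},\\
q^2-p^3+\frac p{48}=\frac1{864}.
\end{gather*}
The function $Z_n$ belonging to $\PP^n$ is the coefficient of $x^n$ in $\exp((n+1)\sum_k\lambda_kx^k)$. It equals $(n+1)\lambda_n$ plus a weighted homogeneous polynomial of degree $n$ in $\lambda_1,\ldots,\lambda_{n-1}$. Let $z$ be a variable recording the dimension. By induction on $n$, the algebra generated by the $z^nZ_n$ contains all $z^n\lambda_n$. Hence it contains
\[ z\lambda_1,\qquad z^2p,\qquad z^3q,\qquad z^4,\qquad z^6, \]
and therefore $z^{2k}$ for all $k\neq1$. So the span of the $Z_\Delta$ in dimension $d$ contains all products $\lambda_1^ip^jq^\varepsilon$ with $\varepsilon\in\{0,1\}$ and $i+2j+3\varepsilon=d-2k$, where $k\geq0$ and $k\neq1$. There are $n_d$ of them. They are linearly independent, because their bidegrees $(i,2j+3\varepsilon)$ in the independent variables $\lambda_1,\xi$ are pairwise different.
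\end{proof}

To reach $\cK_d$, we attach to a $d$-dimensional reflexive polytope $\Delta$ a prism, a bipyramid, and two pyramids in $N_\R\oplus\R$:
\begin{align*}
\Pri\Delta&\defeq\Delta\times[-1,1],&\Bip\Delta&\defeq\conv\big(\Delta\times\{0\},(0,\pm1)\big),\\
\Pi_1\Delta&\defeq\conv\big(2\Delta\times\{-1\},(0,1)\big),&\Pi_2\Delta&\defeq\conv\big(\Delta\times\{-1\},(0,1)\big).
\end{align*}
They are reflexive, since $(\Pri\Delta)^*=\Bip(\Delta^*)$ and $(\Pi_1\Delta)^*=\Pi_2(\Delta^*)$. We also define two operators on $\Q[a,b,\mu]$, where the sums are understood as polynomials in their upper limits:
\begin{align*}
I_ax&\defeq\sum_{l=0}^ax(l,b,\mu)+\sum_{l=1}^{\mu-1}x(0,b,l)-\frac x2,\\
I_bx&\defeq\sum_{l=0}^bx(a,l,\mu)+\sum_{l=1}^{\mu-1}x(a,0,l)-\frac x2.
\end{align*}

\begin{lem}\label{operations}
Let $\Gamma$ be a virtual polytope with $f\defeq f(\Gamma)\in\cK_d$, and let $x\defeq\zeta_\Gamma$.
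\begin{enumerate}
\item With $y\defeq(\mu+I_a+I_b)x$, one has
\begin{align*}
\zeta_{\Pri\Gamma}&=2(a+\mu+I_b)x,&\zeta_{\Pi_1\Gamma}&=y(2a,b,\mu),\\
\zeta_{\Bip\Gamma}&=2(b+\mu+I_a)x,&\zeta_{\Pi_2\Gamma}&=y(a,2b,\mu).
\end{align*}
The families of these four virtual polytopes lie in $\cK_{d+1}$.
\item If $f=a^ib^jw$, then up to terms of total degree $\leq i+j$ in $a,b$,
\begin{align*}
f(\Pi_1\Gamma)&=2^i\Big(\frac{2}{i+1}a^{i+1}b^jw+\frac1{j+1}a^ib^{j+1}w\Big),\\
f(\Pi_2\Gamma)&=2^j\Big(\frac{1}{i+1}a^{i+1}b^jw+\frac2{j+1}a^ib^{j+1}w\Big).
\end{align*}
\item If $f=w\in W^0_{d-1}$, then
\begin{align*}
f(\Pri\Gamma)&=2aw+2bw+(w\bc+\delta w),\\
f(\Bip\Gamma)&=2aw+2bw+(\bc w+\delta w),\\
f(\Pi_1\Gamma)&=2aw+bw+\tfrac12(\bc w+w\bc+\delta w),\\
f(\Pi_2\Gamma)&=aw+2bw+\tfrac12(\bc w+w\bc+\delta w).
\end{align*}
\end{enumerate}
\end{lem}

\begin{proof}
Polar duality reverses flags and exchanges $a$ and $b$. So it is enough to consider $\Pi_1$ and $\Pri$. Since $H_f=0$ and the coefficients of $\Gamma$ add up to zero, \eqref{boundary} shows that terms $L_\Delta$ and $L_{\Delta^*}$ cancel in $\Gamma$.

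Let $\widehat\theta$ be the lattice pyramid of height one over $\theta$. Then $\widehat\emptyset$ is a point, and $L_{\widehat\theta}(a)=\sum_{l=0}^aL_\theta(l)$ for $\theta\neq\emptyset$. We regard $\Delta^*$ as the dual face of $\emptyset$, and $\emptyset$ as the dual face of $\Delta$. Up to lattice isomorphism, the proper faces and their duals are
\begin{align*}
\Pi_1\Delta:&\quad(2\widehat\theta,\theta^*)\text{ for }\theta\neq\Delta,&&(2\theta,\widehat{\theta^*})\text{ for }\theta\neq\emptyset;\\
\Pri\Delta:&\quad(\theta\times[-1,1],\theta^*)\text{ for proper }\theta,&&\text{twice }(\theta,\widehat{\theta^*})\text{ for }\theta\neq\emptyset.
\end{align*}
In a chain, the faces of the second kind precede those of the first kind.

(1) Sort the multichains of $\mu$ proper faces by the number $k$ of members of the second kind. Each of them comes from a multichain $\theta_1\preceq\cdots\preceq\theta_\mu$ of faces of $\Delta$.

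For $\Pi_1$, we count before replacing $a$ by $2a$. If $0<k<\mu$, then all $\theta_i$ are proper, and each such $k$ contributes $x$. Let $k=0$. The multichains with $\theta_1\neq\emptyset$ contribute $\sum_{l=0}^ax(l,b,\mu)$. Those with exactly $l$ nonempty members, $0<l<\mu$, contribute $x(0,b,l)$. The remaining one contributes $L_{\Delta^*}(b)$, which cancels. So $k=0$ gives $I_ax+x/2$. In the same way, $k=\mu$ gives $I_bx+x/2$. The total is $y$.

For $\Pri$, the value $k=0$ gives $(2a+1)x$, each $0<k<\mu$ gives $2x$, and $k=\mu$ gives $2I_bx+x$. The total is $2(a+\mu+I_b)x$.

By Lemma \ref{zeta}(1), $x$ is divisible by $\mu$. The polynomial $\sum_{l=1}^{\mu-1}x(0,b,l)$ has the value $-x(0,b,0)=0$ at $\mu=0$. Hence $I_ax$, and likewise $I_bx$, is divisible by $\mu$. By Lemma \ref{zeta}(1) again, the four families lie in $\cK_{d+1}$.

(2) Sort the flags of $\Pi_1\Delta$ in the same way. Those with $k=0$ and $\theta_1\neq\emptyset$ contribute $\sum_{l=0}^{2a}f_S(l,b)$ to the entry at $S+1$. Those that consist of proper faces of the base contribute $\sum_{l=0}^bf_S(2a,l)$ to the entry at $S$. All other contributions cancel or have one of the forms $f_S(2a,b)$, $f_S(0,b)$, $f_S(2a,0)$. Only the two sums raise the degree, and their leading terms are as stated.

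(3) For the pyramids, the terms of degree one are given by (2). For the prism, the only nonconstant contributions are $(2a+1)w_S$ at $S+1$ and $2(b+1)w_S$ at $S$. The constant terms are ordinary flag numbers, so they are given by Theorem \ref{cd}(3).
\end{proof}

In even dimensions we need one further construction.

\begin{lem}\label{product}
Let $T$ be the virtual polygon $\frac14\square-\frac14\square^*$, where $\square\defeq[-1,1]^2$. If $\Gamma$ is a virtual polytope with $\zeta_\Gamma=\mu$, then
\[ \zeta_{T\times\Gamma}=\frac{a^2-b^2}2\,\mu+ab\mu+\frac{3a-b}2\,\mu^2. \]
\end{lem}

\begin{proof}
A product $\Delta\times\Delta'$ of reflexive polytopes is reflexive. Let $\theta$ and $\eta$ be proper faces of the two factors. The dual faces of $\theta\times\Delta'$ and $\Delta\times\eta$ are $\theta^*$ and $\eta^*$. The dual face of $\theta\times\eta$ is $\conv(\theta^*\times\{0\},\{0\}\times\eta^*)$. Slicing its dilates by the integral linear form given by a vertex of $\theta$, we see that its Ehrhart polynomial is $\sum_{l=0}^bL_{\theta^*}(l)L_{\eta^*}(b-l)$.

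The sum of $L_{\theta_1}(a)$ over the multichains of $\mu$ nonempty faces that end in $\Delta$ is
\[ G_\Delta\defeq L_\Delta(a)+\sum_{l=1}^{\mu-1}\zeta_\Delta(a,0,l). \]
A multichain of proper faces of the product is a pair of multichains of nonempty faces, at most one of which ends in the whole factor. Therefore
\[ \zeta_{\Delta\times\Delta'}=G_\Delta\zeta_{\Delta'}+\zeta_\Delta G_{\Delta'}+\sum_{l=0}^b\zeta_\Delta(a,l,\mu)\,\zeta_{\Delta'}(a,b-l,\mu). \]

A reflexive $n$-gon has $\zeta_\Delta=v(\Delta)a+v(\Delta^*)b+2n\mu$ and $L_\Delta(a)=v(\Delta)\binom{a+1}2+1$. Since $v(\square)=8$ and $v(\square^*)=4$, we get $\zeta_T=a-b$ and $G_T=\binom{a+1}2+(\mu-1)a$. Moreover, $L_\Gamma=0$ by Lemma \ref{zeta}(1) and \eqref{boundary}, so $G_\Gamma=\binom\mu2$. Hence
\[ \zeta_{T\times\Gamma}=\mu\binom{a+1}2+\mu(\mu-1)a+(a-b)\binom\mu2+\mu a(b+1)-\mu\binom{b+1}2, \]
which simplifies to the stated polynomial.
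\end{proof}

\begin{prop}\label{kernel}
One has $\cK_d\subseteq\cS_d$ for all $d\geq2$.
\end{prop}

\begin{proof}
The space $\cK_2=W_1^0$ has dimension one. The square $\Pri[-1,1]$ and the triangle $\Pi_1[-1,1]$ both have $H=8a+4b$, but they have different numbers of vertices. So their difference spans $\cK_2$.

Now let $d\geq2$, and assume the statement in all dimensions from $2$ to $d$. Then Lemma \ref{operations} applies to every element of $\cK_d$, and it produces elements of
\[ \cU\defeq\cS_{d+1}\cap\cK_{d+1}. \]
Let $\cJ\subseteq\cK_{d+1}$ be the kernel of $\zeta$. Like $\cK_{d+1}$, it is the direct sum of its intersections with the summands in \eqref{decomp}. We prove $\cU=\cK_{d+1}$ in three steps.

\smallskip
{\em Step 1. Modulo $\cU$, every element of $\cK_{d+1}$ is congruent to an element of $W_d^0$, and every element of $\cJ$ is congruent to an element of $\cJ\cap W_d^0$.}

Let $a^ib^jw\in\cK_{d+1}$ with $i+j\geq1$. Apply Lemma \ref{operations}(2) to $a^{i-1}b^jw\in\cK_d$ if $i\geq1$, and to $b^{j-1}w$ otherwise. The matrix $\left(\begin{smallmatrix}2&1\\1&2\end{smallmatrix}\right)$ is invertible. So a combination of the two pyramids gives an element of $\cU$ that equals $a^ib^jw$ up to terms of lower degree. If $\zeta_w=0$, this element lies in $\cJ$ by Lemma \ref{operations}(1). Both claims follow by induction on the degree in $a,b$.

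\smallskip
{\em Step 2. One has $\cJ\subseteq\cU$.}

We write $\equiv$ for congruence modulo $\cU$. In Lemma \ref{operations}(3), the terms $aw$ and $bw$ cancel in the combinations $\Pri-\Bip$ and $2\Pri+\Bip-2\Pi_1-2\Pi_2$. This gives
\begin{equation}\label{moves}
w\bc\equiv\bc w,\qquad\delta w\equiv\bc w\qquad(w\in W^0_{d-1}).
\end{equation}
Let $u$ be a word of degree $d-1$ that contains $\bd$, and put $w=\bc u-u\bc$. By the first relation in \eqref{moves}, we have $\bc w=\bc(\bc u)-(\bc u)\bc\equiv0$ and
\[ \delta w=2(\bd u-u\bd)+\bc(\delta u)-(\delta u)\bc\equiv2(\bd u-u\bd). \]
The second relation now gives $\bd u\equiv u\bd$. For $u=\bc^{d-1}$, the same congruence follows by repeated use of the first relation. Thus every word in $W_d^0$ is congruent to its cyclic rotations.

Next, let $uu'$ be a word in $W^0_{d-1}$. Rotating, we get
\[ \delta(uu')=(\delta u)u'+u(\delta u')\equiv u'(\delta u)+(\delta u')u=\delta(u'u). \]
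By \eqref{moves} and one more rotation, $\bc uu'\equiv\bc u'u\equiv u\bc u'$. So any letter $\bc$ of a word in $W_d^0$ may be moved to the front. Hence words with the same number of letters $\bd$ are congruent. By Lemma \ref{zeta}(2), this means that $\cJ\cap W_d^0\subseteq\cU$. Step 1 now gives $\cJ\subseteq\cU$.

\smallskip
{\em Step 3. One has $\zeta(W_d^0)\subseteq\zeta(\cU)$.}

In this step, $\equiv$ denotes congruence of polynomials modulo $\zeta(\cU)$. Let $x\in\zeta(W^0_{d-1})\subseteq\Q[\mu]$, and put $\tau x\defeq x/2+\sum_{l=1}^{\mu-1}x(l)$. Then $I_ax=(a+\tau)x$ and $I_bx=(b+\tau)x$. Lemma \ref{operations}(1) for $\Pri$, $\Pi_1$, and $\Pi_2$ gives
\[ (a+b+\mu+\tau)x\equiv(2a+b+\mu+2\tau)x\equiv(a+2b+\mu+2\tau)x\equiv0. \]
It follows that
\begin{equation}\label{tau}
ax\equiv bx\equiv-\tau x,\qquad(\mu-\tau)x\equiv0.
\end{equation}
By Lemma \ref{zeta}(2), we may take $x=\mu^k$ for all $1\leq k\leq d-1$ with $d-k$ odd. The polynomial $(\mu-\tau)\mu^k$ lies in $\zeta(\cK_{d+1})\cap\Q[\mu]=\zeta(W_d^0)$, and its leading term is $\frac k{k+1}\mu^{k+1}$. If $d$ is even, these polynomials span $\zeta(W_d^0)$, and we are done. If $d$ is odd, they span $\zeta(W_d^0)$ together with $\mu$.

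It remains to show that $\mu\equiv0$ for odd $d\geq3$. By Lemma \ref{zeta}(2), in this case $\zeta(\cK_d)$ contains $\mu^2$, $a\mu$, and $b\mu$, while $\zeta(\cK_{d-1})$ contains $\mu$. Since $\tau\mu^2=\mu^3/3+\mu/6$, the relations \eqref{tau} for $x=\mu^2$ yield
\[ \mu^3\equiv\frac\mu4,\qquad a\mu^2\equiv b\mu^2\equiv-\frac\mu4. \]
For $x=a\mu$, one has $I_ax=a^2\mu/2$ and $I_bx=ab\mu+a\mu^2/2$. So the prism and the bipyramid give
\[ a^2\mu+ab\mu+\frac32a\mu^2\equiv0,\qquad\frac12a^2\mu+ab\mu+a\mu^2\equiv0. \]
Hence $a^2\mu\equiv\mu/4$ and $ab\mu\equiv\mu/8$. By symmetry, $b^2\mu\equiv\mu/4$.

Finally, by the induction hypothesis there is a virtual polytope $\Gamma$ of dimension $d-1$ with $\zeta_\Gamma=\mu$. The polynomial in Lemma \ref{product} is divisible by $\mu$, so $f(T\times\Gamma)\in\cU$. We conclude that
\[ 0\equiv\zeta_{T\times\Gamma}\equiv0+\frac\mu8-\frac\mu4=-\frac\mu8. \]
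This completes Step 3.

\smallskip
Steps 2 and 3 give $W_d^0\subseteq\cU+\cJ=\cU$. By Step 1, $\cU=\cK_{d+1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The subspace $\cS_d\subseteq\cR_d$ contains the kernel of $H$ by Proposition \ref{kernel}, and it has the same image under $H$ as $\cR_d$ by Proposition \ref{image}. Hence $\cS_d=\cR_d$. For any fixed reflexive polytope $\Delta$, the affine span in question is $f(\Delta)+\cS_d$, and the solution set of \eqref{Euler} and \eqref{LW} in $\cD_d$ is $f(\Delta)+\cR_d$. This proves the first statement.

By \eqref{decomp}, each coefficient $h_{i+1,j+1}$ with $i+j=d-3$ can be varied in $\cD_d$ without changing any other coefficient of $H_f$. It occurs in exactly one of the equations \eqref{LW}, and it does not occur in \eqref{Euler}. So the $d-2$ equations are independent, which proves the second statement.
\end{proof}

\end{document}
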